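\documentclass[nofootinbib,11pt]{revtex4}
\usepackage{amsmath,amssymb,amsfonts,bm}
\def\dg{\dagger}

\begin{document}

\title{\Large Exact chiral constraints from an almost massless neutrino \\ in the type-I seesaw mechanism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we determine exactly how the lightest neutrino constrains the Dirac mass matrix $m_D=(\bm A,\bm B,\bm C)$ in the type-I seesaw mechanism with three right-handed neutrinos. We use no expansion, and we assume neither a hierarchy nor the absence of cancellations. Let $m_1<m_2\le m_3$ be the light masses and $\bm u$ the eigenvector of $m_1$. The columns of the two lighter right-handed neutrinos always satisfy $|\bm u^\dg\bm A|^2+|\bm u^\dg\bm B|^2\le\gamma_c\|m_D\|^2$, with the optimal constant $\gamma_c=m_1(m_2+m_3)/[m_2(m_1+m_3)]$. The same constant is a sharp threshold for the chiral symmetry breaking $\gamma=|\bm u^\dg m_D|^2/\|m_D\|^2$. Above it, the angle $\theta$ between $\bm u$ and the normal to $\bm A$ and $\bm B$ obeys $\tan^2\theta<m_1/m_2$, whereas below it $\theta$ can be $\pi/2$. For every light spectrum, we find the complete allowed region of the two couplings $|\bm u^\dg\bm A|^2+|\bm u^\dg\bm B|^2$ and $|\bm u^\dg\bm C|^2$, and the optimal bound on $\theta$ above the threshold.
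\end{abstract}

\maketitle

\section{Introduction}

In the type-I seesaw mechanism \cite{seesaw}, the light mass matrix $m_\nu$ leaves much of the Dirac mass matrix $m_D=(\bm A,\bm B,\bm C)$ undetermined. Many models reduce this freedom by associating the lightest neutrino with one almost decoupled right-handed neutrino, as in sequential dominance \cite{King} and in recent cosmological studies \cite{KRS}. When the lightest neutrino is massless, $m_\nu$ and $m_D$ share a chiral $U(1)_L$ symmetry, and all columns of $m_D$ are orthogonal to the massless mode $\bm u$ \cite{BGL,AR}.

Yang \cite{Yang} studied a finite lightest mass $m_1$ by expanding in the component of $\bm C$ outside the plane of $\bm A$ and $\bm B$. At the lowest order, $\bm A$ and $\bm B$ remain nearly orthogonal to $\bm u$, which constrains two complex parameters. The deviation was estimated to be $O(\sqrt{m_1/m_2})$ in the absence of fine-tuning, and $O(m_1/m_2)$ for a hierarchical $\bm C$. Later work expands in ratios of the singular values of $m_D$ \cite{Yang2} and has reached the next-to-leading order \cite{YangNLO}. Such expansions need hierarchical Dirac masses and fail near crossings of the heavy masses \cite{AFS}. The overlaps of $\bm u$ with the columns can also be written exactly in terms of the Casas--Ibarra matrix \cite{CI,DRS}, but that matrix is free and unbounded.

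In this paper, we replace these estimates by optimal inequalities that hold in the whole parameter space. They identify the precise condition under which the approximate orthogonality is unavoidable. Mathematically, the closest earlier result is the optimal Rayleigh--Ritz bound of Sleijpen, van den Eshof and Smit \cite{SES}, whose relation to ours is explained in Sec.~III.

Section II introduces the measures of symmetry breaking. Section III presents the constraints and their consequences, and Sec.~IV summarizes them. The proofs are in the appendix.

\section{The lightest neutrino and breaking of $U(1)_L$ lepton number symmetry}

We work in the basis $M_R={\rm diag}(M_1,M_2,M_3)$ with $0<M_1\le M_2\le M_3$, so that $\bm C$ belongs to the heaviest right-handed neutrino. The light mass matrix is
\begin{align}
m_\nu=m_DM_R^{-1}m_D^T=U\,{\rm diag}(m_1,m_2,m_3)\,U^T,\qquad U=(\bm u,\bm v,\bm w),
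\label{seesaw}
\end{align}
with $U$ unitary. The light masses are labeled by size, $0<m_1<m_2\le m_3$. This is the usual labeling for the normal hierarchy (NH). For the inverted hierarchy (IH), our $(m_1,m_2,m_3)$ are the conventional $(m_3,m_1,m_2)$. We define
\begin{align}
r={m_1\over m_2},\qquad \rho={m_1\over m_3},\qquad
\gamma_c={r+\rho\over1+\rho}={m_1(m_2+m_3)\over m_2(m_1+m_3)} .
\end{align}
These satisfy $0<\rho\le r<1$ and $r<\gamma_c\le2r/(1+r)<1$.

Let $\|\cdot\|$ denote the largest singular value, and let $\lambda=\|m_D\|$. The couplings of the lightest neutrino are measured by
\begin{align}
x={|\bm u^\dg\bm A|^2+|\bm u^\dg\bm B|^2\over\lambda^2},\qquad
y={|\bm u^\dg\bm C|^2\over\lambda^2},\qquad
\gamma=x+y={\bm u^\dg m_Dm_D^\dg\bm u\over\lambda^2}\le1 .
\end{align}
The $Z_2$ subgroup of $U(1)_L$ is generated by $S=1-2\bm u\bm u^\dg$. With $P_3={\rm diag}(1,1,0)$,
\begin{align}
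\|Sm_D-m_D\|=2\lambda\sqrt\gamma,\qquad \|(Sm_D-m_D)P_3\|=2\lambda\sqrt x .
\end{align}
Thus $\gamma$ measures the breaking of the full chiral symmetry, and $x$ that of the partial chiral symmetry discussed in Ref.~\cite{Yang}. The parameter $\gamma$ does not depend on the basis of the right-handed neutrinos, so it can be evaluated without knowing $M_R$.

When $\bm A$ and $\bm B$ are much shorter than $\lambda$, a small $x$ says little about their directions. We therefore also use the angle $\theta\in[0,\pi/2]$ between $\bm u$ and the normal $(\bm A\times\bm B)^*$. Equivalently,
\begin{align}
\sin\theta=\max_{\bm 0\ne\bm X\in{\rm span}(\bm A,\bm B)}{|\bm u^\dg\bm X|\over|\bm X|} .
\end{align}
This angle is the exact counterpart of the shift $|\delta\bm u|$ in Ref.~\cite{Yang}.

It is convenient to introduce a normalized matrix and a symmetric bilinear form,
\begin{align}
K=(\bm a,\bm b,\bm c)={U^\dg m_D\over\lambda},\qquad
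Q(\bm p,\bm q)=p_1q_1+r\,p_2q_2+\rho\,p_3q_3 .
\end{align}
Equation~(\ref{seesaw}) is equivalent to $M_R=m_D^Tm_\nu^{-1}m_D$, that is,
\begin{align}
K^T{\rm diag}(1,r,\rho)\,K={m_1\over\lambda^2}M_R .
\label{gram}
\end{align}
This is the familiar orthogonality of the Casas--Ibarra matrix \cite{CI}. Conversely, three $Q$-orthogonal vectors with $0<|Q(\bm a,\bm a)|\le|Q(\bm b,\bm b)|\le|Q(\bm c,\bm c)|$ define, after rephasing and a common normalization, a seesaw model with the given $m_\nu$. Since $Q(\bm a,\bm c)=Q(\bm b,\bm c)=0$, we have $\bm a\times\bm b\propto(c_1,rc_2,\rho c_3)^T$, and hence
\begin{align}
\tan^2\theta={r^2|c_2|^2+\rho^2|c_3|^2\over|c_1|^2} .
\label{tan}
\end{align}

A small $m_1$ does not by itself make $\theta$ small. For example,
\begin{align}
m_D=(\sqrt{m_1M_1}\,\bm u,\ \sqrt{m_2M_2}\,\bm v,\ \sqrt{m_3M_3}\,\bm w)
\end{align}
involves no cancellation and has $\theta=\pi/2$ for every $m_1$. We must therefore find out when the heaviest right-handed neutrino is forced to have a sizable $c_1$.

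\section{Exact constraints for a finite lightest mass}

Fix $m_\nu$ and let $m_D$ and $M_R$ range over all solutions of Eq.~(\ref{seesaw}). We say that a set of values is \emph{approached} if it is a limit of values taken by these solutions. The limits used below have $M_1/M_3\to0$.

\vspace{8pt}
\noindent{\bf Result 1 (allowed region).} {\it A pair $(x,y)$ of nonnegative numbers is approached if and only if it lies in one of the two regions}
\begin{align}
{\rm (I)}\quad& x+y\le\gamma_c , \\
{\rm (II)}\quad& x+y>\gamma_c,\qquad x<y,\qquad 4(1-\gamma_c)\,xy\le\gamma_c^2\,(1-x-y).
\label{II}
\end{align}

In region I, the whole of $m_D$ has an approximate chiral symmetry, and the breaking can be divided arbitrarily between $x$ and $y$. In region II, the breaking can be large, but the heaviest right-handed neutrino must carry most of it. Indeed, Eq.~(\ref{II}) gives $x^2\le xy<\gamma_c^2/4$ and
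\begin{align}
y\ge y_-(\gamma)\equiv{1\over2}\left[\gamma+\sqrt{\gamma^2-\gamma_c^2\,{1-\gamma\over1-\gamma_c}}\,\right],
\qquad
x\le\gamma-y_-(\gamma)\le{\gamma_c^2\,(1-\gamma)\over2\gamma\,(1-\gamma_c)} .
\label{ymin}
\end{align}
Combining the two regions, every seesaw model satisfies
\begin{align}
\boxed{\ |\bm u^\dg\bm A|^2+|\bm u^\dg\bm B|^2\le{m_1(m_2+m_3)\over m_2(m_1+m_3)}\,\|m_D\|^2\ }
\label{universal}
\end{align}
The constant is optimal for every spectrum because $(x,y)=(\gamma_c,0)$ lies in region I. Thus $\sqrt x$ is always $O(\sqrt{m_1/m_2})$, however large the cancellations in the seesaw formula are. By Eq.~(\ref{ymin}), it is $O(m_1/m_2)$ when $\gamma$ is of order one.

Next we consider the directions of $\bm A$ and $\bm B$. The only point of region II with $\gamma=1$ is $(x,y)=(0,1)$, where $\theta=0$. In the rest of region II, we define
\begin{align}
F(x,y)&={1-y\over y}\left[r^2-(r-\rho)(1-r){\zeta_-\over1-\zeta_-}\right], \label{F}\\
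\zeta_-&={1\over2}\left[\gamma_c-\sqrt{\gamma_c^2-{4(1-\gamma_c)\,xy\over1-\gamma}}\,\right].
\end{align}

\vspace{8pt}
\noindent{\bf Result 2 (threshold and optimal angle).}
{\it
\begin{enumerate}
\item[(a)] For every $0<\gamma\le\gamma_c$, the pair $(\gamma,\theta)$ with $\theta=\pi/2$ is approached.
\item[(b)] For $\gamma_c<\gamma<1$, one has $\tan^2\theta\le F(x,y)$. Equality is approached at every such point of region II.
\item[(c)] For $\gamma>\gamma_c$,
\begin{align}
\tan^2\theta<{m_1\over m_2}
\qquad\text{and}\qquad
\tan\theta\le{m_1\over m_2}\sqrt{1-y_-(\gamma)\over y_-(\gamma)} .
\label{general}
\end{align}
If $m_2=m_3$, the first constant cannot be lowered, and the second bound is optimal for each $\gamma$.
\item[(d)] Suppose $m_2<m_3$ and $\gamma_c<\gamma<1$. The optimal bound in terms of $\gamma$ alone is
\begin{align}
\tan\theta\le{m_1\over m_2}\sqrt{1-\gamma\over\gamma}
\label{simple}
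\end{align}
if and only if
\begin{align}
\gamma\ge\gamma_1\equiv{m_1\over m_2-m_1}\sqrt{m_3+m_2\over m_3-m_2} .
\end{align}
\end{enumerate}
}

The largest possible angle is therefore discontinuous at $\gamma_c$, where it drops from $\pi/2$ to at most $\arctan\sqrt{m_1/m_2}$. For any spectrum and any $\gamma_c<\gamma<1$, part (b) gives the optimal bound on $\tan^2\theta$ as the maximum of $F(\gamma-y,y)$ over $y_-\le y\le\gamma$. For NH with a small $m_1$, the two numbers $\gamma_1$ and $\gamma_c$ are close, so Eq.~(\ref{simple}) covers almost the entire range.

The approximate relation $m_1\simeq|\bm u^\dg\bm C|^2/M_3$ of Ref.~\cite{Yang} also has a basis-independent counterpart,
\begin{align}
\left|\,m_1M_3-|\bm u^\dg m_D|^2\,\right|\le{m_1\over m_2}(1-\gamma)\lambda^2 .
\label{mass}
\end{align}
It holds for all $\gamma$, and both ends of the interval are approached for every $\gamma>\gamma_c$.

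We can now state the connection with Ref.~\cite{SES}. If $\bm a$ is dropped, and $\bm b$ and $\bm c$ are orthonormal with real first and second components and imaginary third components, they are Ritz vectors of the real matrix ${\rm diag}(1,r,-\rho)$. In this special case, the threshold $\gamma_c$ and the bound $y\ge y_-$ reduce to the optimal a priori bound of that work. In the seesaw mechanism, the columns have arbitrary phases, lengths and mutual angles, and $Q$ is bilinear rather than Hermitian. Result 1 shows that this extra freedom does not weaken the bound. Result 2 concerns the normal to $\bm A$ and $\bm B$, rather than the Ritz vector $\bm c$ itself. Our proofs do not use Ref.~\cite{SES}.

\vspace{12pt}

For applications, only one piece of information about $m_D$ is needed. If $\bm V_3$ is the unit left singular vector of the largest Dirac mass, then $m_Dm_D^\dg\ge\lambda^2\bm V_3\bm V_3^\dg$, and so
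\begin{align}
\gamma\ge|\bm u^\dg\bm V_3|^2 .
\end{align}
The bounds (\ref{general}) and (\ref{simple}) do not increase with $\gamma$, so this lower limit can be inserted in them. Unified models suggest $\bm V_3\simeq(0,0,1)^T$. With the tri-bimaximal vectors \cite{HPS} used in Ref.~\cite{Yang}, this gives $\gamma\ge1/6$ for NH and $\gamma\ge1/2$ for IH. Substituting the mass-squared differences $7.5\times10^{-5}\,{\rm eV}^2$ and $2.5\times10^{-3}\,{\rm eV}^2$, we obtain the following illustrative values.
\begin{center}
\begin{tabular}{c|c|c|c|c}
\ ordering\ &\ lightest mass\ &\ $\gamma_c$\ &\ assumption\ &\ bound on $\tan\theta$\ \\ \hline
NH & 0.1 meV &\ 0.014\ & $\gamma\ge1/6$ & 0.026 \\
NH & 1 meV & 0.13 & $\gamma\ge1/6$ & 0.26 \\
IH & 1 meV & 0.040 & $\gamma\ge1/2$ & 0.021 \\
IH & 5 meV & 0.18 & $\gamma\ge1/2$ & 0.104
\end{tabular}
\end{center}
With these inputs, $\gamma>\gamma_c$ is guaranteed up to a lightest mass of about $1.3$ meV for NH and $17$ meV for IH. The perturbative ranges estimated in Ref.~\cite{Yang} were $1$ meV and $5$ meV. Our ranges require no assumption on the two smaller Dirac masses, the Majorana phases or $M_R$.

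The bounds can also be read as lower limits on the lightest mass. Consider the IH texture $A_\mu=A_\tau$, $B_\mu=B_\tau$ of Ref.~\cite{Yang}, imposed exactly in the diagonal basis of the charged leptons. The plane of $\bm A$ and $\bm B$ then contains $(1,0,0)^T$, so $\tan\theta\ge\tan\theta_{13}\simeq0.15$. For $\gamma\ge1/2$, Eq.~(\ref{general}) requires the lightest mass to exceed $7$ meV.

The restriction to three right-handed neutrinos is essential. Take four of them, with masses $M,M,M',M'$, where $M<M'$, and with columns
\begin{align}
\alpha\,\bm u,\qquad i\sqrt{\alpha^2-m_1M}\,\bm u,\qquad\sqrt{m_2M'}\,\bm v,\qquad\sqrt{m_3M'}\,\bm w .
\end{align}
This reproduces any $m_\nu$, while the two lighter states have $x=1$ for large real $\alpha$.

Finally, we comment on radiative corrections. The results are algebraic, so they apply whenever the corrected mass matrix has the form
\begin{align}
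m_\nu=(Wm_D)\,{\rm diag}(f_k/M_k)\,(Wm_D)^T,
\end{align}
with $M_3/|f_3|$ the largest of the $M_k/|f_k|$. This form includes wave-function renormalization of the lepton doublets and the finite one-loop correction of Ref.~\cite{GL}. If $\|W-1\|\le\epsilon<1$, applying Eq.~(\ref{universal}) to $Wm_D$ gives $\sqrt x\le(1+\epsilon)\sqrt{\gamma_c}+\epsilon$ for the original columns. Since $W$ turns every vector by at most $\arcsin\epsilon$, the angles $\theta$ for $m_D$ and $Wm_D$ differ by at most that amount. We do not claim that the complete running between seesaw thresholds \cite{Zhang} has this form.

\section{Summary}

In this paper, we derived the exact constraints that the lightest neutrino imposes on its couplings $x$ and $y$ in the type-I seesaw mechanism with three right-handed neutrinos. The two complex parameters $\bm u^\dg\bm A$ and $\bm u^\dg\bm B$ obey the optimal bound (\ref{universal}) in every model. Hence an approximate partial chiral symmetry follows from the smallness of $m_1/m_2$ alone.

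There are only two possibilities. Either the whole Dirac mass matrix is approximately chirally symmetric, $\gamma\le\gamma_c$, or the heaviest right-handed neutrino dominates the coupling to $\bm u$ and $\tan^2\theta<m_1/m_2$. The threshold is exact for every light spectrum, and above it the optimal bound on the angle is given by Eq.~(\ref{F}).

\appendix

\section{Detailed derivation of the constraints}

\subsection{Reduction to two vectors}

We call two vectors $\bm b,\bm c\in\mathbb C^3$ an \emph{admissible pair} for $(x,y)$ if
\begin{align}
|b_1|^2=x,\qquad|c_1|^2=y,\qquad\|(\bm b,\bm c)\|\le1,\qquad Q(\bm b,\bm c)=0 .
\end{align}
We write $\beta=Q(\bm b,\bm b)$ and $\mu=Q(\bm c,\bm c)$. By rephasing the vectors, we may take $b_1=\sqrt x$ and $c_1=\sqrt y$. This changes neither $|\beta|$, $|\mu|$ nor Eq.~(\ref{tan}).

Every seesaw model gives an admissible pair with the same $x,y,\theta$ and with $|\beta|\le|\mu|$. If $x=0$, take the last two columns of $K$. If $x>0$, replace $\bm b$ by $(a_1^*\bm a+b_1^*\bm b)/\sqrt x$, whose first component is $\sqrt x$. The new pair is $K$ times a $3\times2$ isometry, so its norm is at most one. By Eq.~(\ref{gram}), it is $Q$-orthogonal and satisfies $|\beta|\le m_1M_2/\lambda^2\le|\mu|$.

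Conversely, consider an admissible pair with
\begin{align}
\|(\bm b,\bm c)\|=1,\qquad|\beta|\le|\mu|,\qquad\mu\ne0 .
\label{realize}
\end{align}
Then $x$, $y$, the angle (\ref{tan}) and $m_1M_3/\lambda^2=|\mu|$ are approached simultaneously. To see this, note that $Q$ is nondegenerate on the plane that is $Q$-orthogonal to $\bm c$. If $\beta=0$, an arbitrarily small displacement of $\bm b$ in this plane gives $0<|\beta|<|\mu|$. Let $\bm a_0\ne\bm0$ be $Q$-orthogonal to both vectors. Nondegeneracy gives $Q(\bm a_0,\bm a_0)\ne0$. For small $\varepsilon$, the columns $(\varepsilon\bm a_0,\bm b,\bm c)$ define a seesaw model with $M_1\le M_2\le M_3$. Their norm tends to one as $\varepsilon$ and the displacement tend to zero.

\subsection{The threshold}

We claim that every admissible pair satisfies
\begin{align}
\gamma>\gamma_c\quad\Longrightarrow\quad(y-x)\,(|\mu|-|\beta|)>0 .
\label{order}
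\end{align}
Suppose that $\gamma>0$ and $(y-x)(|\mu|-|\beta|)\le0$. Define
\begin{align}
\bm f={\sqrt x\,\bm b+\sqrt y\,\bm c\over\sqrt\gamma},\qquad
\bm f'={\sqrt y\,\bm b-\sqrt x\,\bm c\over\sqrt\gamma},
\end{align}
so that $f_1=\sqrt\gamma$ and $f_1'=0$. We have $\gamma\,Q(\bm f,\bm f)=x\beta+y\mu$ and $\gamma\,Q(\bm f',\bm f')=y\beta+x\mu$, and
\begin{align}
|x\beta+y\mu|^2-|y\beta+x\mu|^2=(y^2-x^2)(|\mu|^2-|\beta|^2)\le0 .
\end{align}
Thus $|Q(\bm f,\bm f)|\le|Q(\bm f',\bm f')|\le r|f_2'|^2+\rho|f_3'|^2$.

Put $n_j=|f_j|^2+|f'_j|^2=|b_j|^2+|c_j|^2$. Since the pair has norm at most one, $n_2\le1$ and $\gamma+n_2+n_3\le2$. Therefore
\begin{align}
\gamma&=Q(\bm f,\bm f)-rf_2^2-\rho f_3^2\le rn_2+\rho n_3 \nonumber\\
&=(r-\rho)n_2+\rho(n_2+n_3)\le r+\rho-\rho\gamma .
\end{align}
This is $\gamma\le\gamma_c$, which proves Eq.~(\ref{order}). In particular, every seesaw model with $\gamma>\gamma_c$ has $y>x$.

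\subsection{The basic inequality}

Take an admissible pair with $y>0$. Let $L$ be the $2\times2$ matrix formed by the second and third rows of $(\bm b,\bm c)$, and let $\bm k=(\sqrt x,\sqrt y)^T$. The norm condition reads
\begin{align}
L^\dg L\le G\equiv1-\bm k\bm k^T .
\label{contraction}
\end{align}
Define $\bm\xi=(rc_2,\rho c_3)^T$ and $\sigma=rc_2^2+\rho c_3^2$. Then $|\bm\xi|^2=y\tan^2\theta$ and $|\sigma|\le r(1-y)$. The condition $Q(\bm b,\bm c)=0$ gives
\begin{align}
\bm g\equiv L^T\bm\xi=(-\sqrt{xy},\ \sigma)^T .
\end{align}

If $\gamma=1$, Eq.~(\ref{contraction}) implies $L\bm k=\bm0$. Hence $\bm k^T\bm g=0$, that is, $\sigma=x$. Since $|\sigma|\le r(1-y)=rx$, we find $x=0$, $y=1$ and $\theta=0$.

Now let $\gamma<1$, and put
\begin{align}
s={|\sigma|\over1-y}\in[0,r],\qquad\bm z=G^{-1}\bm g^*,\qquad N=\bm g^T\bm z=\bm z^\dg G\bm z\ge0 .
\end{align}
By the Cauchy--Schwarz inequality and Eq.~(\ref{contraction}), $N^2=|\bm\xi^TL\bm z|^2\le|\bm\xi|^2N$. Therefore
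\begin{align}
|\bm\xi|^2\ge N&={xy(1-y)-2xy\,{\rm Re}\,\sigma+(1-x)|\sigma|^2\over1-\gamma}\nonumber\\
&\ge(1-y)\left[s^2+{xy\,(1-s)^2\over1-\gamma}\right],
\label{lower}
\end{align}
where we used ${\rm Re}\,\sigma\le|\sigma|$ and $(1-x)(1-y)=1-\gamma+xy$. On the other hand,
\begin{align}
|\bm\xi|^2&=r\rho\,(|c_2|^2+|c_3|^2)+(r-\rho)(r|c_2|^2-\rho|c_3|^2)\nonumber\\
&\le(1-y)\,[r\rho+(r-\rho)s] .
\label{upper}
\end{align}
Since $r\rho+(r-\rho)s-s^2=(r-s)(\rho+s)$, Eqs.~(\ref{lower}) and (\ref{upper}) give
\begin{align}
{xy\over1-\gamma}\le{(r-s)(\rho+s)\over(1-s)^2},\qquad
\tan^2\theta\le{1-y\over y}\left[r^2-(r-\rho)(r-s)\right].
\label{master}
\end{align}

We change variables to $\zeta=(r-s)/(1-s)\in[0,r]$, for which
\begin{align}
1-s={1-r\over1-\zeta},\qquad r-s={(1-r)\zeta\over1-\zeta},\qquad
\rho+s={(1+\rho)(\gamma_c-\zeta)\over1-\zeta} .
\end{align}
With $h(t)=t/(1-t)$ and $\kappa=(r-\rho)(1-r)$, Eq.~(\ref{master}) becomes
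\begin{align}
{xy\over1-\gamma}\le{\zeta(\gamma_c-\zeta)\over1-\gamma_c},\qquad
\tan^2\theta\le{r^2-\kappa\,h(\zeta)\over h(y)} .
\label{master2}
\end{align}
Because $\zeta(\gamma_c-\zeta)\le\gamma_c^2/4$, the first inequality yields the last condition in Eq.~(\ref{II}). Together with Eq.~(\ref{order}), this places every model in region I or II. The union of the two regions is closed, since that last condition excludes $x=y$ for $\gamma>\gamma_c$. This proves the necessity in Result 1.

The first inequality in Eq.~(\ref{master2}) also gives $\zeta\ge\zeta_-$. As $h$ is increasing and $\kappa\ge0$, the second one gives $\tan^2\theta\le F(x,y)$.

\subsection{Construction of the extremal models}

For region I, take $0<\gamma\le\gamma_c$ and define
\begin{align}
\bm f=(\sqrt\gamma,\ 0,\ i\sqrt{1-\gamma})^T,\qquad
\bm f'=(0,\ \eta,\ 0)^T,\qquad r\eta^2=\gamma-\rho(1-\gamma).
\end{align}
The right-hand side of the last equation lies in $[-r,r]$, so $|\eta|\le1$ and $\|(\bm f,\bm f')\|=1$. Moreover, $Q(\bm f,\bm f')=0$ and $Q(\bm f,\bm f)=Q(\bm f',\bm f')=r\eta^2$. For any real $\psi$, the pair
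\begin{align}
\bm b=\bm f\cos\psi-\bm f'\sin\psi,\qquad\bm c=\bm f\sin\psi+\bm f'\cos\psi
\end{align}
is admissible for $(x,y)=\gamma(\cos^2\psi,\sin^2\psi)$ and has $\beta=\mu=r\eta^2$. It satisfies Eq.~(\ref{realize}) unless $\gamma=\rho/(1+\rho)$. That value and $\gamma=0$ are obtained as limits. Thus all of region I is approached. The choice $\psi=0$ has $c_1=0$ and $\theta=\pi/2$, which proves Result 2(a).

For a point of region II with $\gamma<1$, set $s=(r-\zeta_-)/(1-\zeta_-)$. Since $0\le\zeta_-\le\gamma_c/2<r$, we have $0<s\le r$. By the definition of $\zeta_-$, the first relation in Eq.~(\ref{master}) is an equality. Choose $\phi\in[0,\pi/2]$ with $\cos^2\phi=(\rho+s)/(r+\rho)$, and introduce the orthonormal basis
\begin{align}
\bm e=(1,0,0)^T,\qquad\bm p=(0,\ \cos\phi,\ i\sin\phi)^T,\qquad
\bm p'=(0,\ -\sin\phi,\ i\cos\phi)^T .
\end{align}
Here $Q(\bm p,\bm p)=s$ and $Q(\bm p,\bm p')=-\sqrt{(r-s)(\rho+s)}$. The vectors
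\begin{align}
\bm b=\sqrt x\,\bm e-\sqrt{xy\over1-y}\,\bm p+\sqrt{1-\gamma\over1-y}\,\bm p',\qquad
\bm c=\sqrt y\,\bm e+\sqrt{1-y}\,\bm p
\end{align}
are orthonormal, and
\begin{align}
Q(\bm b,\bm c)=\sqrt{xy}\,(1-s)-\sqrt{(1-\gamma)(r-s)(\rho+s)}=0 .
\end{align}
They form an admissible pair with $\gamma>\gamma_c$ and $y>x$. Hence Eq.~(\ref{order}) gives $|\beta|<|\mu|$, and Eq.~(\ref{realize}) holds. Their angle is
\begin{align}
\tan^2\theta={1-y\over y}(r^2\cos^2\phi+\rho^2\sin^2\phi)
={1-y\over y}[r\rho+(r-\rho)s]=F(x,y).
\end{align}
The remaining point $(0,1)$ is a limit of the points $(0,y)$. This completes the proofs of Result 1 and Result 2(b).

\subsection{Bounds in terms of $\gamma$}

We may assume $\gamma_c<\gamma<1$, since $\theta=0$ for $\gamma=1$. By Eq.~(\ref{master2}), the bound $\tan^2\theta<r$ follows from
\begin{align}
r\,h(y)+\kappa\,h(\zeta)>r^2 .
\label{goal}
\end{align}
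If $y\ge\gamma_c$, then $h(y)>r$ and Eq.~(\ref{goal}) holds. Otherwise $\gamma_c/2<y<\gamma_c$. Using $x>\gamma_c-y$ and $1-\gamma<1-\gamma_c$ in Eq.~(\ref{master2}), we find $\zeta(\gamma_c-\zeta)>y(\gamma_c-y)$, and thus $\zeta>\gamma_c-y$. The convex function $h$ lies above its tangent at $\gamma_c/2$, and $0\le\kappa<r$. Therefore
\begin{align}
r\,h(y)+\kappa\,h(\zeta)&\ge r\,h(y)+\kappa\,h(\gamma_c-y)>(r+\kappa)\,h(\gamma_c/2)\nonumber\\
&={(r+\kappa)(r+\rho)\over2-r+\rho}=r^2+{\rho\,\kappa\over2-r+\rho}\ge r^2 .
\end{align}
This proves the first bound in Eq.~(\ref{general}). The second follows from $F\le r^2/h(y)$ and $y\ge y_-$. If $m_2=m_3$, then $\kappa=0$ and $F=r^2/h(y)$, so the second bound is approached at $y=y_-$. As $\gamma$ decreases to $\gamma_c$, its square tends to $r^2/h(\gamma_c/2)=r$. This proves Result 2(c).

For Result 2(d), note that
\begin{align}
\gamma_1^2={r^2(r+\rho)\over(1-r)^2(r-\rho)}>{(r+\rho)^2\over(1-r)^2} .
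\label{g1}
\end{align}
Assume $\gamma\ge\gamma_1$, and set
\begin{align}
\delta=r-s,\qquad x_1={(1-\gamma)(r+\rho)\,\delta\over(1-r)^2\gamma} .
\end{align}
Equation~(\ref{g1}) implies $x_1/\gamma\le\delta/(r+\rho)$. Suppose that $x>x_1$. Since $x<\gamma/2$ and $t(\gamma-t)$ is strictly increasing for $t<\gamma/2$,
\begin{align}
{xy\over1-\gamma}>{x_1(\gamma-x_1)\over1-\gamma}\ge{\delta(r+\rho-\delta)\over(1-r)^2}\ge{(r-s)(\rho+s)\over(1-s)^2},
\end{align}
which contradicts Eq.~(\ref{master}). Hence $x\le x_1$, and
\begin{align}
r^2x\le(1-\gamma)(r-\rho)\,\delta\,{\gamma_1^2\over\gamma}\le\gamma(1-y)(r-\rho)\,\delta .
\end{align}
The second relation in Eq.~(\ref{master}) now gives
\begin{align}
\gamma y\tan^2\theta\le r^2[\gamma(1-y)-x]=r^2y(1-\gamma),
\end{align}
which is Eq.~(\ref{simple}). It is optimal because $F(0,\gamma)=r^2(1-\gamma)/\gamma$.

Conversely, at fixed $\gamma$ the point $(x,\gamma-x)$ lies in region II for small $x\ge0$. There $\zeta_-=(1-r)\gamma x/[(r+\rho)(1-\gamma)]+O(x^2)$, so
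\begin{align}
F(x,\gamma-x)=r^2\,{1-\gamma\over\gamma}+r^2\left({1\over\gamma^2}-{1\over\gamma_1^2}\right)x+O(x^2).
\end{align}
By Result 2(b), values above the right-hand side of Eq.~(\ref{simple}) are approached whenever $\gamma<\gamma_1$.

It remains to prove Eq.~(\ref{mass}). By Eq.~(\ref{gram}), $m_1M_3/\lambda^2$ is the maximum of $|Q(K\bm z,K\bm z)|$ over unit vectors $\bm z\in\mathbb C^3$. For $t=|(K\bm z)_1|^2$, the condition $|K\bm z|\le1$ gives
\begin{align}
t-r(1-t)\le|Q(K\bm z,K\bm z)|\le t+r(1-t).
\end{align}
The largest value of $t$ is $\gamma$, so
\begin{align}
\gamma-r(1-\gamma)\le{m_1M_3\over\lambda^2}\le\gamma+r(1-\gamma).
\end{align}
For $\gamma>\gamma_c$, the pairs with $\bm b=\bm0$ and $\bm c=(\sqrt\gamma,\sqrt{\pm(1-\gamma)},0)^T$ satisfy Eq.~(\ref{realize}) with $\mu=\gamma\pm r(1-\gamma)>0$. Hence both ends are approached.

\end{document}
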